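\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{key}{Key Words}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\def\p{{\mathfrak p}}
\def\N{{\mathfrak N}}
\def\R{\operatorname{Re}}
\def\I{\operatorname{Im}}
\def\T{{\mathbb T}}
\def\Ex{{\mathbb E}}
\def\M{{\mathbb M}}
\def\one{{\mathbf 1}}

\title{A Short Proof of the Asymptotic Formula for the Zeros of Epstein Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee proved an asymptotic formula for the number of zeros of an Epstein zeta function in any vertical strip to the right of the critical line, when the class number exceeds $1$. We give a short proof that uses no Jensen functions, density functions or oscillatory integrals. Its main step is to move a single Euler factor and apply the maximum principle to the position of a zero. We also prove all of Lee's positivity statements directly, without the theorems of Voronin, Davenport and Heilbronn, or Bombieri and Mueller.
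\end{abstract}

\begin{key}
Epstein zeta functions, zeros, random Euler products, maximum principle.
\end{key}

\begin{msc}
11M26, 11M41.
\end{msc}

\section{Introduction}

Throughout, $Q$ is an integral positive definite binary quadratic form whose discriminant $D$ is that of the field $\mathbb Q(\sqrt D)$, and the class number $h$ of this field is greater than $1$. If $r(n)$ counts the representations of $n$ by $Q$, the Epstein zeta function of $Q$ is the meromorphic continuation of
$$E(s)=E(s,Q)=\sum_{n\ge1}r(n)n^{-s}\qquad(\R s>1).$$
The form corresponds to an ideal class $C_Q$, and $r(n)$ is twice the number of ideals of norm $n$ in $C_Q$. Therefore $r(n)\ll_\epsilon n^\epsilon$ and
$$E(s)=\sum_\chi a_\chi L(s,\chi),\qquad a_\chi=\frac2h\,\bar\chi(C_Q),$$
where $\chi$ runs over the characters of the class group and $L(s,\chi)$ is the Hecke $L$-function. We write $\chi_0$ for the trivial character and count zeros with multiplicity.

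Such a sum of Euler products has many zeros off the critical line. Davenport and Heilbronn \cite{DH} found infinitely many in $\R s>1$, and Voronin (see \cite[Chapter 7]{KV}) obtained the following from joint universality.

\begin{thrm}[Voronin]\label{vo}
If $1/2<\sigma_1<\sigma_2<1$ and $T$ is large, then $E(s)$ has $\gg T$ zeros with $\sigma_1<\R s<\sigma_2$ and $|\I s|<T$.
\end{thrm}

Let $\sigma(Q)$ be the supremum of the real parts of the zeros of $E(s,Q)$. The two forms $Q_1=m^2+5n^2$ and $Q_2=2m^2+2mn+3n^2$ of discriminant $-20$ were studied in \cite{BM}.

\begin{thrm}[Bombieri and Mueller]\label{bm}
If $1<\sigma_1<\sigma_2<\sigma(Q_i)$ and $T$ is large, then $E(s,Q_i)$ has $\asymp T$ zeros with $\sigma_1<\R s<\sigma_2$ and $|\I s|<T$.
\end{thrm}

Lee \cite[Theorem 1.3]{Lee} turned these bounds into an asymptotic formula. Our purpose is to give a simpler proof of his result.

\begin{thrm}[Lee]\label{main}
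Let $1/2<\sigma_1<\sigma_2$. There is a constant $c=c(\sigma_1,\sigma_2,Q)\ge0$ such that the number of zeros of $E(s,Q)$ with $\sigma_1<\R s<\sigma_2$ and $|\I s|<T$ is $cT+o(T)$. Moreover, $c>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma_1\le1$;
\item[(ii)] $Q$ is $Q_1$ or $Q_2$, and $\sigma_1<\sigma(Q)$.
\end{enumerate}
\end{thrm}

The difficulty is to obtain the formula for \emph{every} strip, since one must rule out a concentration of zeros along its edges. Following Borchsenius and Jessen \cite{BJ}, Lee does this by proving that the Jensen function, the mean value of $\log|E(\sigma+it)|$, is twice differentiable in $\sigma$. This takes decay estimates for the Fourier transforms of several weighted distributions, with separate arguments for sums of two and of more than two $L$-functions. Gonek and Lee \cite{GL} and Lamzouri \cite{La} later obtained error terms. Their proofs also use density functions, and Lamzouri's quotes Lee's differentiability theorem. Righetti \cite{Ri} adapted the same method to exclude isolated vertical lines of zeros in $\R s>1$.

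We count zeros directly in the usual random model of $E(s)$. All that is needed is that the random function almost surely has no zero on a given line (Proposition \ref{line}). The idea is that a zero depends holomorphically on the variable $z$ attached to one large prime. If the zero stays on a line for $|z|=1$, then by the maximum principle it does not move at all, and the Euler products forbid this. The argument gives neither an error term nor Lee's second derivative, but Theorem \ref{main} requires neither.

We prove the asymptotic formula in \S3.1 and \S3.2, case (i) in \S3.3, and case (ii) in \S4. None of the results quoted above is used. Lee expected (ii) to hold for all $Q$. In \S4 we see that it holds for every principal form but fails for $6m^2+6mn+7n^2$. The proof also yields \cite[Theorem 1.4]{Lee}, at the end of \S3.2.

\begin{thrm}[Lee]\label{second}
For each fixed $\sigma_0>1/2$, only $o(T)$ zeros of $E(s,Q)$ satisfy $\R s=\sigma_0$ and $|\I s|<T$.
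\end{thrm}

The material of \S2 is standard and is included for completeness. Proposition \ref{limit} and Lemma \ref{support} are versions of Bagchi's limit theorem and support argument \cite{Ba}, and for the former we follow Kowalski \cite{Ko}. Passing from random holomorphic functions to their zeros is also a familiar step; see for example \cite{BDIM}. Producing zeros by twisting goes back to Bohr and to \cite{DH}. For other Dirichlet series in $\R s>1$, Li \cite{Li} has recently varied one prime to split a multiple zero, and used the maximum principle to pass between polydisc and torus, as we do in \S4. We have not seen the argument of \S3.1 elsewhere.

\section{Preliminaries}

For an ideal class $C$, let $P_C$ be the set of split rational primes having a prime factor in $C$. We have $P_C=P_{C^{-1}}$, and otherwise these sets are disjoint. We use two classical facts.
\begin{enumerate}
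\item[(A)] For every class $C$, the sum $\sum_{p\in P_C}1/p$ diverges \cite[Theorem 9.12]{Cox}.
\item[(B)] The function $E(s)$ is holomorphic apart from a simple pole at $s=1$, and has polynomial growth in vertical strips. For fixed $1/2<\alpha<1$ and $T\ge1$,
$$\int_{-T}^T|E(\alpha+it)|^2\,dt\ll T.$$
This is the usual mean square bound given by the approximate functional equation; see \cite{CN} or \cite[Chapter 7]{KV}.
\end{enumerate}

Write the norm of a prime ideal as $\N\p=p^{\deg\p}$, and put
$$L_p(u,\chi)=\prod_{\p\mid p}\bigl(1-\chi(\p)u^{\deg\p}\bigr)^{-1}.$$
This is a product of at most two factors $(1-\omega u)^{-1}$ with $|\omega|=1$, and it is positive for $0\le u<1$. For $|u|\le3/4$ we have
\begin{equation}\label{local}
L_p(u,\chi)=\exp\bigl(\lambda_\chi(p)u+O(|u|^2)\bigr),\qquad \lambda_\chi(p)=\sum_{\N\p=p}\chi(\p).
\end{equation}
Here $\lambda_\chi(p)=\chi(C)+\bar\chi(C)$ for $p\in P_C$, and $\lambda_\chi(p)=0$ for inert $p$.

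Let $\T$ be the unit circle. Give $\Omega=\prod_p\T$ its Haar probability measure, with expectation $\Ex$. For $x=(x_p)\in\Omega$ define
$$L(s,\chi;x)=\prod_pL_p(x_pp^{-s},\chi),\qquad E(s;x)=\sum_\chi a_\chi L(s,\chi;x).$$
For $\R s>1$ the products converge absolutely, even if we only assume $|x_p|\le1$, and $E(s;x)=\sum r(n)x(n)n^{-s}$, where $x(n)$ is the completely multiplicative extension of $x$. We write $x^{p,z}$ for $x$ with the coordinate $x_p$ replaced by $z$, and $\one=(1,1,\dots)$.

Call $x\in\Omega$ \emph{good} if each series $\sum_{p\in P_C}x_pp^{-s}$ converges for $\R s>1/2$. Almost every $x$ is good, by Kolmogorov's convergence theorem at the points $s=1/2+1/k$. For good $x$, \eqref{local} shows that the products converge locally uniformly in $\R s>1/2$. Thus each $L(s,\chi;x)$ is holomorphic and \emph{has no zeros} there. Also $E(\cdot\,;x)\not\equiv0$, as its Dirichlet series shows. A good point remains good if we change finitely many coordinates. It also remains good under the \emph{translation} $x_p\mapsto x_pp^{-it}$, which turns $E(s;x)$ into $E(s+it;x)$.

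Now fix $1/2<\sigma_1<\sigma_2$, and let $R$ be the rectangle $\sigma_1<\R s<\sigma_2$, $0<\I s<1$. Choose $\alpha$ and $\eta$ with $1/2<\alpha<\alpha+\eta<\min(\sigma_1,1)$, and let $U$ be the disc $|s-b|\le b-\alpha-\eta$. We take the real number $b>2$ so large that $\overline R$ lies in the interior of $U$ and
\begin{equation}\label{centre}
\inf_{\tau\in\mathbb R}|E(b+i\tau)|>0.
\end{equation}
The latter holds once the first nonzero term of the Dirichlet series dominates the rest. Let $\mathcal H$ be the separable Banach space of functions continuous on $U$ and holomorphic inside, with the maximum norm. For $\tau\ge b$, the function $E_\tau(s)=E(s+i\tau)$ belongs to $\mathcal H$. We take $\tau$ uniformly distributed in $[b,T]$, where $T\ge2b$, and denote the mean over $\tau$ by $\M_T$.

\begin{prop}\label{limit}
As $T\to\infty$, the mean $\M_T\|E_\tau\|^2$ stays bounded, and $E_\tau$ converges in law in $\mathcal H$ to $E(\cdot\,;x)$.
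\end{prop}

\begin{proof}
Let $V:[0,\infty)\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. Its Mellin transform $\widetilde V$ decays rapidly in vertical strips, and its only singularity is a simple pole at $0$ with residue $1$. Put $\gamma(\tau)=(p^{-i\tau})_p$ and
$$F_N(s;x)=\sum_n r(n)V(n/N)x(n)n^{-s}.$$
For $s\in U$, Mellin inversion gives
$$F_N(s;\gamma(\tau))=\frac1{2\pi i}\int_{(2)}E(s+i\tau+w)\widetilde V(w)N^w\,dw.$$
Move the contour to $\R(s+w)=\alpha$, where $\R w\le-\eta$. The pole at $w=0$ contributes $E_\tau(s)$, and the pole of $E$ contributes $O(N^{1/2}/\tau)$. By the Cauchy--Schwarz inequality,
$$\|F_N(\cdot\,;\gamma(\tau))-E_\tau\|^2\ll\frac N{\tau^2}+N^{-2\eta}\int_{\mathbb R}\frac{|E(\alpha+i\tau+it)|^2}{(1+|t|)^3}\,dt.$$
Since $\M_T|E(\alpha+i\tau+it)|^2\ll1+|t|$ by (B), we obtain
\begin{equation}\label{approx}
\M_T\|F_N(\cdot\,;\gamma(\tau))-E_\tau\|^2\ll N/T+N^{-2\eta}.
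\end{equation}
Taking $N=1$ proves the first assertion.

The functions $x(n)$ are orthonormal on $\Omega$ and $\sum r(n)^2n^{-2\alpha}<\infty$. So $F_N(s;x)$ is a Cauchy sequence in $L^2(\Omega)$, uniformly for $\R s\ge\alpha$. By Cauchy's formula on $|s-b|=b-\alpha$, it converges in $L^2(\Omega;\mathcal H)$. Almost surely the limit agrees with $E(s;x)$ where $\R s>1$, and hence on all of $U$. Thus
\begin{equation}\label{approx2}
\Ex\|F_N(\cdot\,;x)-E(\cdot\,;x)\|^2\to0\qquad(N\to\infty).
\end{equation}
For fixed $N$, the Kronecker--Weyl theorem shows that $F_N(\cdot\,;\gamma(\tau))$ converges in law to $F_N(\cdot\,;x)$. The second assertion now follows from \eqref{approx} and \eqref{approx2}: test against a bounded Lipschitz function on $\mathcal H$, and let first $T$ and then $N$ tend to infinity.
\end{proof}

\begin{lemma}\label{support}
Suppose that $E(s;y)$ has a zero in $\sigma_1<\R s<\sigma_2$ for some good $y$. Then, with positive probability, $E(s;x)$ has a zero in $R$.
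\end{lemma}

\begin{proof}
After a translation the zero lies in $R$. Let $\delta>0$ be small. For large $N$, the parts of the Euler products over $p>N$ are within $\delta$ of $1$ on $U$, both for $y$ and for a set of $x$ of positive probability. Independently of this, and with positive probability, the $x_p$ with $p\le N$ are so close to the $y_p$ that the ratios of the corresponding products over $p\le N$ are within $\delta$ of $1$ on $U$. When both events occur, $L(s,\chi;x)=(1+O(\delta))L(s,\chi;y)$ on $U$ for all $\chi$. Now apply Rouch\'e's theorem on a small circle about the zero.
\end{proof}

Finally, we record a form of the argument principle. It holds because the winding number is a locally constant function of the parameter.

\begin{lemma}\label{wind}
Let $Y$ be a connected space, and let $f_y(z)$ be continuous on $Y\times\{|z|\le1\}$ and holomorphic in $|z|<1$. If no $f_y$ vanishes on $\T$, then all the $f_y$ have the same number of zeros in $|z|<1$.
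\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{Zeros on a line}

\begin{prop}\label{line}
Let $\ell$ be a straight line in $\mathbb C$. Almost surely, $E(s;x)$ has no zero on $\ell$ with $\R s>1/2$.
\end{prop}

\begin{proof}
Let $\Delta$ be an open disc with rational centre and radius whose closure lies in $\R s>1/2$. Let $\mathcal B$ be the set of good $x$ for which $E(s;x)$ vanishes at exactly one point of $\overline\Delta$, with any multiplicity, and this point lies in $\Delta\cap\ell$. (This set is measurable: by Hurwitz's theorem, the condition is closed among functions with no zero on $\partial\Delta$.) Since zeros are isolated and there are countably many discs, it suffices to show that $\mathcal B$ is a null set.

Suppose it is not. For each $p$, Fubini's theorem shows that the set
$$W_p=\{z\in\T:x^{p,z}\in\mathcal B\}$$
has positive measure for almost all $x\in\mathcal B$. So we may fix $x\in\mathcal B$ for which every $W_p$ is infinite. Let $\rho$ be the zero of $E(s;x)$ in $\Delta$, and let $k$ be its multiplicity. As $p\to\infty$, the function
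$$f_p(s,z)=E(s;x^{p,z})=\sum_\chi a_\chi L(s,\chi;x)\,\frac{L_p(zp^{-s},\chi)}{L_p(x_pp^{-s},\chi)}$$
tends to $E(s;x)$ uniformly for $s\in\overline\Delta$ and $|z|\le2$. Hence, for large $p$ and all $|z|\le 2$, it has exactly $k$ zeros in $\Delta$ and none on $\partial\Delta$. Their mean
$$g(z)=\frac1{2\pi ik}\int_{\partial\Delta}s\,\frac{\partial_sf_p(s,z)}{f_p(s,z)}\,ds$$
is holomorphic in $|z|<2$. For $z\in W_p$ the $k$ zeros coincide and lie on $\ell$, so
\begin{equation}\label{stay}
g(z)\in\ell\quad\text{and}\quad f_p(g(z),z)=0\qquad(z\in W_p).
\end{equation}

The signed distance from $g(z)$ to $\ell$ is harmonic in $|z|<2$. Its restriction to $\T$ is real analytic and has infinitely many zeros, so it vanishes on $\T$, and therefore on the unit disc. By the open mapping theorem $g$ is constant, equal to $g(x_p)=\rho$. By \eqref{stay}, $f_p(\rho,z)$ vanishes on $W_p$, and so for all $|z|<2$. Differentiating at $z=0$, we find that
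$$\sum_\chi a_\chi L(\rho,\chi;x)\,\frac{\lambda_\chi(p)}{L_p(x_pp^{-\rho},\chi)}=0$$
for all large $p$. Let $p\to\infty$ through $P_C$, which is infinite by (A). This gives
$$\sum_\chi a_\chi L(\rho,\chi;x)\bigl(\chi(C)+\bar\chi(C)\bigr)=0$$
for every class $C$. Summing over $C$ leaves $L(\rho,\chi_0;x)=0$, which is impossible for good $x$.
\end{proof}

\subsection{The asymptotic formula}

For nonzero $f\in\mathcal H$, let $\nu(f)$ be the number of zeros of $f$ in $R$. By Rouch\'e's theorem, $\nu$ is lower semicontinuous, and is constant near any $f$ with no zero on $\partial R$. By Proposition \ref{line}, applied to the four sides of $R$, the function $E(\cdot\,;x)$ is almost surely such an $f$. It follows from Proposition \ref{limit} and the continuous mapping theorem that $\nu(E_\tau)$ converges in law to $\nu(E(\cdot\,;x))$.

Jensen's inequality for the zeros in the disc $U$, together with \eqref{centre}, gives
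$$\nu(E_\tau)\ll\log\frac{\|E_\tau\|}{|E_\tau(b)|}\ll\|E_\tau\|.$$
So the second moments $\M_T\,\nu(E_\tau)^2$ are bounded. By uniform integrability, $\M_T\,\nu(E_\tau)\to c/2$, where
\begin{equation}\label{c}
c=2\,\Ex\,\nu(E(\cdot\,;x))<\infty.
\end{equation}

Let $Z(T)$ count the zeros of $E(s)$ with $\sigma_1<\R s<\sigma_2$ and $0<\I s<T$. A zero in this strip with ordinate $t$ is counted by $\nu(E_\tau)$ exactly when $t-1<\tau<t$. Hence
$$Z(T)-Z(b+1)\le\int_b^T\nu(E_\tau)\,d\tau\le Z(T+1),$$
and so $Z(T)=cT/2+o(T)$. As the zeros are symmetric about the real axis, this proves the asymptotic formula in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{second}]
Take $1/2<\sigma_1<\sigma_0<\sigma_2$. By \eqref{c} and Proposition \ref{line},
$$c(\sigma_1,\sigma_2,Q)=c(\sigma_1,\sigma_0,Q)+c(\sigma_0,\sigma_2,Q).$$
Now subtract the asymptotic formulas for the two smaller strips from that for the larger one.
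\end{proof}

\subsection{Positivity when $\sigma_1\le1$}

By \eqref{c} and Lemma \ref{support}, it is enough to find one good point whose function has a zero in the strip. We do so by exhibiting two loops in a torus that give different winding numbers.

Fix a good $x$. The function $E(s;x)-a_{\chi_0}L(s,\chi_0;x)$ has first Dirichlet coefficient $r(1)-2/h$, which is nonzero because $r(1)\in\{0,2\}$ and $h>1$. After a translation we may therefore assume that neither this function nor $E(s;x)$ vanishes at $s=\sigma_1$. Put
$$A=a_{\chi_0}L(\sigma_1,\chi_0;x),\qquad B=E(\sigma_1;x)-A.$$
Then $A$, $B$ and $A+B$ are nonzero. Fix $v>|\log(-B/A)|$, so that $Ae^{vz}+B$ has a zero in $|z|<1$.

For large $N$ we form a finite set $S$ of primes as follows. From each set $P_C=P_{C^{-1}}$ take consecutive elements, beginning with the first above $N$, and stop as soon as
$$\Sigma_C=\sum_{\p\in C,\ \N\p\in S}(\N\p)^{-\sigma_1}\ge\frac vh.$$
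This is consistent because $\Sigma_C=\Sigma_{C^{-1}}$, and the process stops by (A) because $\sigma_1\le1$. As $N\to\infty$ we have $\Sigma_C\to v/h$, and therefore
$$\sum_{p\in S}\frac{\lambda_\chi(p)}{p^{\sigma_1}}=\sum_C\chi(C)\Sigma_C\to
\begin{cases}v&(\chi=\chi_0),\\0&(\chi\ne\chi_0),\end{cases}
\qquad\quad\sum_{p\in S}\frac{\lambda_\chi(p)x_p}{p^{\sigma_1}}\to0.$$
The second limit is Cauchy's criterion for the series in the definition of a good point.

For $y\in\T^S$ and $|z|\le1$, let $f_y(\sigma,z)$ be the value of $E(\sigma;x)$ after $x_p$ is replaced by $zy_p$ for all $p\in S$. By \eqref{local}, this replacement multiplies $L(\sigma_1,\chi;x)$ by
$$\exp\Bigl(\sum_{p\in S}\lambda_\chi(p)(zy_p-x_p)p^{-\sigma_1}+O(N^{1-2\sigma_1})\Bigr).$$
Taking $y_p=x_p$ and then $y_p=1$, we see that
$$f_x(\sigma_1,z)\to A+B,\qquad f_\one(\sigma_1,z)\to Ae^{vz}+B$$
uniformly for $|z|\le1$. Fix $N$ so large that the first function has no zero in $|z|\le1$, while the second is nonconstant and has a zero in $|z|<1$. By Rouch\'e's theorem, both properties persist when $\sigma_1$ is replaced by a sufficiently close $\sigma\in(\sigma_1,\sigma_2)$. Since $\T^S$ is connected, Lemma \ref{wind} shows that $f_y(\sigma,z)=0$ for some $y\in\T^S$ and $z\in\T$. The corresponding modification of $x$ is the good point we wanted. This proves case (i), including $\sigma_1=1$.

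\section{Zeros in the half-plane $\R s>1$}

In view of (i), and since $Q_1$ is a principal form, case (ii) is contained in the following result.

\begin{thrm}\label{right}
Let $Q$ be a principal form or the form $Q_2$. If $1<\sigma_1<\sigma(Q)$ and $\sigma_2>\sigma_1$, then $c(\sigma_1,\sigma_2,Q)>0$.
\end{thrm}

For fixed $\sigma>1$ write $\Phi(x)=E(\sigma;x)$. This function is continuous on the product of the closed discs $|x_p|\le1$. In finitely many variables, the next lemma is a known stability criterion for multidimensional filters \cite{DMS,St}.

\begin{lemma}\label{fill}
Suppose that $\Phi$ has no zero on $\Omega$. Let $P$ be a set of primes such that $\Phi(\one^{p,z})\ne0$ for $p\in P$ and $|z|\le1$. Then $\Phi$ has no zero on
$$\Omega_P=\{x:\ |x_p|\le1\text{ for }p\in P,\ \ |x_p|=1\text{ for }p\notin P\}.$$
\end{lemma}

\begin{proof}
Let $\delta=\min_\Omega|\Phi|>0$. By continuity it suffices to prove that $|\Phi|\ge\delta$ on $\Omega_S$ for all finite $S\subseteq P$. We use induction on $S$. Assume the bound for $S$, and let $p\in P\setminus S$. The functions $z\mapsto\Phi(x^{p,z})$ with $x\in\Omega_S$ have modulus at least $\delta$ on $\T$, and the one with $x=\one$ has no zero in the disc. By Lemma \ref{wind} none of them has, so the minimum modulus principle gives the bound for $S\cup\{p\}$.
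\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
Suppose that $c=0$, and fix $\sigma$ with $\sigma_1<\sigma<\min(\sigma_2,\sigma(Q))$. By \eqref{c} and Lemma \ref{support}, $E(s;x)$ has no zero in the strip when $x$ is good. Good points are dense, so by Hurwitz's theorem the same is true for all $x\in\Omega$. In particular $\Phi$ has no zero on $\Omega$. We shall deduce that
\begin{equation}\label{goal}
E(s)=\Phi\bigl((p^{\sigma-s})_p\bigr)\ne0\qquad(\R s>\sigma),
\end{equation}
which contradicts $\sigma<\sigma(Q)$.

If $Q$ is principal, then every $a_\chi$ equals $2/h$. So $\Phi(\one^{p,z})$ is a combination of the numbers $L_p(zp^{-\sigma},\chi)$ with positive coefficients. For $|z|\le1$ each of these has positive real part, since $|\arg(1-u)|\le\pi/6$ for $|u|\le1/2$. Thus Lemma \ref{fill} applies with $P$ the set of all primes, and \eqref{goal} follows.

Now let $Q=Q_2$. Then $h=2$ and $\Phi(x)=L(\sigma,\chi_0;x)-L(\sigma,\chi_1;x)$, where $\chi_1$ is the nontrivial character. If $e_p\le2$ denotes the number of nonprincipal prime ideals above $p$, then $e_2=1$, $e_3=e_7=2$, and
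$$\frac{L(\sigma,\chi_0;x)}{L(\sigma,\chi_1;x)}=\prod_p\Bigl(\frac{1+x_pp^{-\sigma}}{1-x_pp^{-\sigma}}\Bigr)^{e_p}.$$
Put $t_p=\log\frac{1+p^{-\sigma}}{1-p^{-\sigma}}=2\sum_{k\text{ odd}}p^{-k\sigma}/k$. At $x=\one^{p,z}$ with $|z|\le1$, the logarithm of the modulus of the product is at least $2t_3-2t_p>0$ if $p>3$. If $p=3$, it is at least $t_2+2t_7-2t_3$. This is positive term by term, because the inequality of the arithmetic and geometric means gives
$$3\cdot\frac{2^{-u}}3+2\cdot7^{-u}\ge4\Bigl(\frac2{27}\,56^{-u}\Bigr)^{1/4}>2\cdot3^{-u}\qquad(u>0).$$
Hence Lemma \ref{fill} applies with $P$ the set of odd primes.

It follows that the functions $z\mapsto\Phi(zy)$, where $y_2=1$ and all $|y_p|\le1$, have no zero on $\T$. For $y=(1,0,0,\dots)$ the function is $2^{1-\sigma}z/(1-4^{-\sigma}z^2)$. By Lemma \ref{wind}, each of them has exactly one zero in the disc, and this zero is $z=0$ since $\Phi(0)=0$. Taking $z=2^{\sigma-s}$ and $y_p=(p/2)^{\sigma-s}$ gives \eqref{goal}.
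\end{proof}

All parts of Theorem \ref{main} are now proved.

\begin{rem}
Righetti \cite{Ri} showed that the real parts of the zeros of a linear combination of $L$-functions can have gaps. This happens even for Epstein zeta functions, so Theorem \ref{right} does not extend to all $Q$. Let $Q_0=m^2+mn+n^2$ and $Q=6Q_0+n^2$, a nonprincipal form of fundamental discriminant $-132$. Put $G(s)=2+4(6/7)^s$. For $\R s\ge3$,
$$|6^sE(s,Q)-G(s)|\le\sum_{Q_0(m,n)>1}Q_0(m,n)^{-3}=6\Bigl(\frac{4\pi^3\zeta(3)}{81\sqrt3}-1\Bigr)<0.38.$$
On the other hand, $|G(s)|>0.44$ in the strip $3\le\R s\le3.2$, and also on the boundary of the rectangle $3\le\R s\le8$, $0\le\I s\le2\pi/\log(7/6)$. This rectangle contains the zero $(\log2+\pi i)/\log(7/6)$ of $G$. So $E(s,Q)$ has no zero in the strip, but has one in the rectangle by Rouch\'e's theorem. Thus $c(3,3.2,Q)=0$ although $\sigma(Q)>3.2$.
\end{rem}

\end{document}
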